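# Resolvent estimates from second differences of the spectral function, and a correction to the Bourgain–Shao–Sogge–Yao equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the uniform Sobolev resolvent estimate on closed manifolds. Its only non-elementary part is an integral of second differences of the spectral function, and Weyl's law makes these small. We apply this to the main theorem of Bourgain, Shao, Sogge and Yao, which asserts that resolvent bounds in shrinking regions are equivalent to spectral projection bounds in shrinking windows. One direction of that theorem is false as stated. We prove the correct equivalence, and we construct a smooth metric on $S^1\times S^2$ on which the projection bounds hold but the resolvent loses exactly a logarithm.

## 1. Results

Let $M$ be a smooth closed Riemannian manifold of dimension $n\ge3$. Let $P=\sqrt{-\Delta}$ have eigenvalues $\lambda_j$ and real orthonormal eigenfunctions $e_j$. Put $p=2n/(n-2)$, and write $\|\cdot\|$ for the $L^{p'}\to L^p$ norm. Throughout, $\lambda\ge1$, $z=\lambda+i\mu$ with $\mu\in\mathbb R$, and
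$$R(z)=(\Delta+z^2)^{-1},\qquad \Pi(\lambda,s)=1_{|P-\lambda|\le s},\qquad H(a,b)=\frac{1_{a<|P-\lambda|\le b}}{P-\lambda}.$$

Call $\varepsilon:[1,\infty)\to(0,1]$ *admissible* if it decreases to $0$ and $\varepsilon(2\lambda)\ge\varepsilon(\lambda)/2$. Consider three uniform estimates:

- **(P)** $\|\Pi(\lambda,\varepsilon(\lambda))\|\lesssim\varepsilon(\lambda)\lambda$.
- **(R)** $\|R(z)\|\lesssim1$ for $|\mu|\ge\varepsilon(\lambda)$.
- **(H)** $\|H(\delta,1)\|\lesssim\lambda$ for $\varepsilon(\lambda)\le\delta\le1$.

### Previous work

Dos Santos Ferreira, Kenig and Salo [DKS] proved $\|R(z)\|\lesssim1$ for $|\mu|\ge1$, using a resolvent parametrix and Carleson–Sjölin theory. Bourgain, Shao, Sogge and Yao [BSSY] reproved this using Sogge's cluster bounds, Littlewood–Paley theory, and a stationary phase analysis of the wave parametrix.

Burq, Dos Santos Ferreira and Krupchyk [BDK] used semiclassical Strichartz estimates. Cuenin [Cu] deduced the estimate from the cluster bounds by phase-space localization and the Christ–Kiselev lemma. He also observed that the spectral theorem alone gives it with a logarithmic loss.

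The central result of [BSSY], Theorem 1.3, states that (P) and (R) are equivalent for every admissible $\varepsilon$. It has since been used, for example, in [Hi].

### The error

The proof of (P)$\Rightarrow$(R) in the arXiv version of [BSSY] rests on the following bound, in which $\beta$ is a cutoff equal to $1$ near $0$:
$$\Big|\int_0^\infty e^{ist-\mu t}(1-\beta(t))\,dt\Big|\lesssim_N(1+|s|)^{-N}+\mu^{-1}(1+|s|/\mu)^{-N}.$$
The integral equals $(\mu-is)^{-1}+O(1)$. At $s=\sqrt\mu$ it has size $\mu^{-1/2}$, while the right side is bounded for $N\ge2$. Theorem C shows that this gap cannot be filled.

### What is proved here

**Theorem A.** For all $\lambda\ge1$ and $\mu\in\mathbb R$,
$$\|R(z)(1-\Pi(\lambda,1))\|\lesssim1 .$$
Hence $\|R(z)\|\lesssim1+1/d$, where $d=\operatorname{dist}(z,\operatorname{Spec}P)$.

**Theorem B (the corrected equivalence).** For admissible $\varepsilon$, (R) holds if and only if both (P) and (H) hold. By itself, (P) implies
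$$\|R(z)\|\lesssim\log(2+1/|\mu|)\qquad\text{for }|\mu|\ge\varepsilon(\lambda).$$

**Theorem C (the correction is sharp).** There are a smooth metric on $S^1\times S^2$ and an admissible $\varepsilon$ for which (P) holds and (R) fails. More precisely, there are $c,C>0$ and a sequence $\lambda\to\infty$ along which
$$\liminf\|R(\lambda+i\delta)\|\ge c\log(1/\delta)-C\qquad\text{for every }\delta\in(0,1).$$

**Theorem D (Theorems 1.1 and 1.2 of [BSSY]).**

1. For $\tau\ge1$ and $0<\varepsilon\le1$,
$$\operatorname{rank}\Pi(\tau,\varepsilon)\lesssim\varepsilon\tau^{n-1}\|(\Delta+\tau^2+i\varepsilon\tau)^{-1}\|.$$
2. If $M$ is Zoll and $0<\varepsilon(\tau)\to0$, then $\|(\Delta+\tau^2+i\varepsilon(\tau)\tau)^{-1}\|$ is unbounded as $\tau\to\infty$.
3. On the round sphere, $\|R(z)\|\approx\max(1,1/d)$ for $|\mu|\le1$. The same holds on a Zoll manifold for $C_M/\lambda\le|\mu|\le1$.

Theorems A and D are known. What is new is the proof of Theorem A, the criterion in Theorem B, and Theorem C. The proof of Theorems A and B, in §3, uses one interpolation between two classical estimates, neither of which concerns resolvents. It needs no further parametrix, stationary phase, microlocalization or evolution equation.

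The longer §5 is needed only to show that the original statement is false. I do not reprove the projection bounds of [BSSY] for tori or for nonpositive curvature.

## 2. Tools

Put $\sigma(q)=n(1-2/q)-1$ and $q_c=2(n+1)/(n-1)$. Then $q_c<p$, $\sigma(p)=1$ and $\sigma(\infty)=n-1$.

**(S) Sogge's cluster bound [So].** For $q_c\le q\le\infty$,
$$\|\Pi(\lambda,1)\|_{q'\to q}\lesssim\lambda^{\sigma(q)}.$$

**(W) Hörmander's Weyl law** ([Hö]; see [Ke, §1] for this form of the main term). Let $E_\tau(x,y)$ be the kernel of $1_{P\le\tau}$. There is $d_0>0$ such that, uniformly in $x,y$ and $\tau\ge0$,
$$E_\tau(x,y)=1_{d(x,y)\le d_0}\,(2\pi)^{-n}\int_{|\xi|\le\tau}e^{i\,d(x,y)\xi_1}\,d\xi+O\big((1+\tau)^{n-1}\big).$$

We also use Sobolev's inequality, $\|(1+P^2)^{-1}\|\lesssim1$, and the following elementary fact.

**Domination.** Suppose $A$ and $B$ are diagonal in the same orthonormal eigenbasis, with entries $|a_j|\le b_j$. Then $\|A\|_{q'\to q}\le\|B\|_{q'\to q}$, because
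$$|\langle Af,g\rangle|^2\le\langle Bf,f\rangle\langle Bg,g\rangle .$$

In particular, a dyadic decomposition in $|P-\lambda|$ shows:
$$\text{if }\ \|\Pi(\lambda,s)\|\lesssim s\lambda\ \text{ for }a\le s\le\lambda,\quad\text{then}\quad\Big\|\frac{a\,\Pi(\lambda,\lambda)}{a^2+(P-\lambda)^2}\Big\|\lesssim\lambda. \tag{1}$$
By (S), the hypothesis holds whenever $1\le a\le\lambda$.

## 3. Proofs of Theorems A and B

**Lemma 1.** $\|H(a,\lambda)\|\lesssim\lambda$ for $1\le a\le\lambda$.

*Proof.* Let $D_s=\operatorname{sgn}(P-\lambda)\,\Pi(\lambda,s)$ for $1\le s\le\lambda$. Evaluating both sides on an eigenfunction gives
$$H(a,\lambda)=\int_a^\lambda D_s\,\frac{ds}{s^2}+\frac{D_\lambda}\lambda-\frac{D_a}a. \tag{2}$$
By (S), $\|D_s\|_{q_c'\to q_c}\lesssim s\lambda^{\sigma(q_c)}$.

The kernel of $D_s$ is the second difference $E_{\lambda+s}-2E_\lambda+E_{\lambda-s}$, up to jumps of $E_\tau$, which are $O(\lambda^{n-1})$ by (W). The $\tau$-derivative of the integral in (W) is $\tau^{n-1}J(\tau\,d(x,y))$, where
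$$J(u)=c_n\int_{-1}^1e^{iut}(1-t^2)^{(n-3)/2}\,dt .$$
Since $n\ge3$, one integration by parts gives $|J(u)|+|uJ'(u)|\lesssim1$. The main term in (W) therefore has second derivative $O(\tau^{n-2})$. Hence
$$\|D_s\|_{1\to\infty}\lesssim\lambda^{n-1}+s^2\lambda^{n-2}=s\lambda^{\sigma(\infty)}\Big(\frac1s+\frac s\lambda\Big).$$
The Riesz–Thorin theorem, with $\theta=1-q_c/p>0$, gives
$$\|D_s\|\lesssim s\lambda\Big(\frac1s+\frac s\lambda\Big)^\theta .$$
Inserting this in (2) proves the lemma. ∎

Now let $\tau\ge0$, $s=\tau-\lambda$, $0<a\le\lambda$ and $|\mu|\le a$. If $|s|>a$, or if $a=|\mu|$ and $s$ is arbitrary, then
$$\frac1{z^2-\tau^2}=-\frac{1_{a<|s|\le\lambda}}{2zs}+O\Big(\frac{a\,1_{|s|\le\lambda}}{\lambda(a^2+s^2)}+\frac1{1+\tau^2}\Big). \tag{3}$$
For $\tau>2\lambda$ this is clear. For $\tau\le2\lambda$ it follows from
$$\frac{2z}{z^2-\tau^2}=\frac1{i\mu-s}+\frac1{z+\tau},\qquad\Big|\frac1{i\mu-s}+\frac1s\Big|\le\frac{|\mu|}{s^2}.$$

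**Proof of Theorem A.** If $|\mu|\ge\lambda$, then $|z^2-\tau^2|\gtrsim1+\tau^2$, and Sobolev's inequality suffices.

Otherwise take $a=\max(1,|\mu|)$. By (3), domination and (1),
$$R(z)(1-\Pi(\lambda,1))=-\frac{H(a,\lambda)}{2z}+O(1)$$
in norm, and Lemma 1 bounds the right side. Finally, $|z^2-\lambda_j^2|\ge\lambda d$ for every $j$, so (S) gives $\|R(z)\Pi(\lambda,1)\|\lesssim1/d$. ∎

**Proof of Theorem B.** We first show (R)$\Rightarrow$(P). Suppose that
$$0<\varepsilon\le1,\qquad|\operatorname{Re}\zeta-\lambda^2|\le\varepsilon\lambda,\qquad\varepsilon\lambda\le\operatorname{Im}\zeta\le2\varepsilon\lambda.$$
Then $-\operatorname{Im}(\zeta-\tau^2)^{-1}$ is positive, and it is at least $1/(20\varepsilon\lambda)$ when $|\tau-\lambda|\le\varepsilon$. An operator and its adjoint have the same $L^{p'}\to L^p$ norm, so
$$\|\Pi(\lambda,\varepsilon)\|\le20\,\varepsilon\lambda\,\|(\Delta+\zeta)^{-1}\|. \tag{4}$$
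Taking $\zeta=(\lambda+i\varepsilon(\lambda))^2$ gives (P). This step is the standard one.

Now assume (P). Covering $[\lambda-s,\lambda+s]$ by $O(s/\varepsilon(\lambda))$ windows gives $\|\Pi(\lambda,s)\|\lesssim s\lambda$ for $\varepsilon(\lambda)\le s\le1$. Here we use that $\varepsilon(\tau)\approx\varepsilon(\lambda)$ for $|\tau-\lambda|\le1$; the case $\lambda\le2$ follows from (S).

For $\varepsilon(\lambda)\le|\mu|\le1$ we may therefore take $a=|\mu|$ in (1) and (3). Lemma 1 bounds $H(1,\lambda)$, and we obtain
$$R(z)=-\frac{H(|\mu|,1)}{2z}+O(1). \tag{5}$$
Theorem A covers $|\mu|\ge1$. So, given (P), the conditions (R) and (H) are equivalent.

Finally, each dyadic piece of $H(|\mu|,1)$ has norm $O(\lambda)$ by domination. This gives the logarithmic bound. ∎

**Remark.** The resolvent bound of [BSSY] in nonpositive curvature survives. Let $\varepsilon=1/\log(2+\lambda)$. In that setting $\|\Pi(\lambda,\varepsilon)\|_{q'\to q}\lesssim\varepsilon\lambda^{\sigma(q)}$ for every $q>q_c$ [HT], and the remainder in (W) is $O(\varepsilon\lambda^{n-1})$ [Ke]. The proof of Lemma 1, with some $q\in(q_c,p)$ in place of $q_c$, gives
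$$\|D_s\|\lesssim s\lambda(\varepsilon/s+s/\lambda)^{1-q/p}\qquad(\varepsilon\le s\le1).$$
This yields (H), and hence (R).

## 4. Proof of Theorem D

Let $f_x=e^{\Delta/\lambda^2}\delta_x$ be the heat kernel. It satisfies $\|f_x\|_1=1$ and $\|f_x\|_\infty\lesssim\lambda^n$, so $\|f_x\|_{p'}^2\lesssim\lambda^{n-2}$. Testing a multiplier $m(P)$ on $f_x$ gives
$$\Big|\sum_jm(\lambda_j)\,e^{-2\lambda_j^2/\lambda^2}e_j(x)^2\Big|\lesssim\lambda^{n-2}\|m(P)\|. \tag{6}$$
Integrating in $x$, we get $\operatorname{rank}\Pi\lesssim\lambda^{n-2}\|\Pi\|$ for every spectral projection $\Pi\le\Pi(\lambda,1)$. Together with (4), this proves part 1.

On a Zoll manifold the large $\lambda_j$ lie in clusters around an arithmetic progression. The $k$th cluster has diameter $O(1/k)$ and contains $\approx k^{n-1}$ eigenvalues [We, CdV]. On the sphere each cluster is a single point. By the rank bound and (S), the cluster projection satisfies $\|\Pi_k\|\approx k$.

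*Part 2.* Cover the $k$th cluster by a minimal family of intervals $[\tau-\varepsilon(\tau),\tau+\varepsilon(\tau)]$ centred at its points. No point lies in three of these intervals, so their total length is $o(1)$. If the resolvents were bounded, part 1 would give $\operatorname{rank}\Pi_k=o(k^{n-1})$, a contradiction.

*Part 3.* The upper bound is Theorem A. A bump function $u$ at scale $1/\lambda$ satisfies $\|(\Delta+z^2)u\|_{p'}\lesssim\|u\|_p$, so $\|R(z)\|\gtrsim1$. It remains to prove $\|R(z)\|\gtrsim1/d$ for small $d$.

Let $\tau_0$ be an eigenvalue nearest to $z$. For bounded $\lambda$, test $R(z)$ on a corresponding eigenfunction. For large $\lambda$, let $\Pi_k$ belong to the cluster of $\tau_0$. Theorem A and (S) give $R(z)=R(z)\Pi_k+O(1)$. For $\tau$ in the cluster,
$$|(z^2-\tau^2)^{-1}-(z^2-\tau_0^2)^{-1}|\lesssim(\lambda d)^{-2}.$$
Therefore
$$\|R(z)\|\ge\frac cd-\frac C{\lambda d^2}-C .$$
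On the sphere the middle term is absent. On a Zoll manifold it is absorbed by the first term, since $d\ge|\mu|\ge C_M/\lambda$ and we may take $C_M$ large. ∎

## 5. Proof of Theorem C

In this section $n=3$, $p=6$ and $q_c=4$.

A positive measure set of closed geodesics affects the density of the spectrum through the phases $\lambda L$, where $L$ is the length. This is the mechanism behind Safarov's two-term Weyl law [SV]. We choose the lengths so that the density is always bounded, but has a jump along one sequence of frequencies. The Hilbert transform of a jump diverges logarithmically.

### 5.1. The length function

**Lemma 2.** There are a smooth function $\eta\ge0$, supported in $[\frac12,1]$ and arbitrarily small in $C^2$, and a compact set $\Gamma\subset[\frac12,1]$ of positive measure, with the following properties. Put $L=\pi(1+\eta)$.

- **(a)** $\eta'=0$ on $\Gamma$. Up to a countable set, $[\frac12,1]\setminus\Gamma$ is a countable union of open *gaps*. On each gap $\eta$ is analytic and nonconstant, and $\eta'=\eta''=0$ at its endpoints.
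- **(b)** For every interval $I$ and every continuous $2\pi$-periodic $G\ge0$,
$$\limsup_{\lambda\to\infty}\int_{I\cap\Gamma}G(\lambda L(b))\,db\le8|I|\operatorname{mean}(G).$$
- **(c)** Along one sequence $\lambda\to\infty$, for every continuous $\pi$-periodic $G$,
$$G(\lambda L)\to\frac2\pi\int_0^{\pi/2}G\qquad\text{weak-* in }L^\infty(\Gamma).$$
- **(d)** There are $h_j\downarrow0$ such that, for each integer $u$,
$$\big|\{b\in\Gamma:\ b+uh_j\notin\Gamma\ \text{ or }\ L(b+uh_j)\ne L(b)\}\big|\to0 .$$

*Proof.* Take $j_0$ large. For $j\ge j_0$ put
$$q_j=2^{j^3},\qquad N_j=\frac{q_j}{2q_{j-1}},\qquad h_j=2^{j-j^2}.$$

Choose a list of $2^j$ numbers in $\{1,\dots,N_j\}$ whose empirical characteristic function is everywhere within $1/j$ of that of the uniform distribution. A random list works. It suffices to check $O(jN_j)$ frequencies, and by Hoeffding's inequality the probability of failure is $O(jN_je^{-c2^j/j^2})<1$.

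A *$j$-cell* is a dyadic interval of length $2^{-j^2}$. Let $d_j(b)$ run cyclically through the list on successive $j$-cells. Then $d_j$ has period $h_j$, and each $j$-cell consists of $2^j$ periods of $d_{j+1}$. In particular, $d_j$ and $d_{j+1}$ are independent on each $(j-1)$-cell.

Declare all $j_0$-cells in $[\frac12,1]$ to be *surviving*. From each surviving $j$-cell $I$ remove the two end intervals of length $h_{j+1}$; these are the gaps. The $(j+1)$-cells in the remaining middle part survive. Let $\Gamma$ be the set of points lying in a closed surviving cell of every level. Then
$$|\Gamma|=\tfrac12\prod_{j\ge j_0}(1-2^{1-j})>0.$$

Let $\beta_I$ equal $1$ on the middle part of $I$ and $0$ outside $I$. On the two gaps let it be a rescaled copy of a fixed smooth step function that is analytic in the interior of its transition interval. Set
$$\eta=\sum_j\ \sum_{I\text{ a surviving }j\text{-cell}}\frac{d_j(I)}{q_j}\,\beta_I .$$
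The $j$th layer has $C^k$ norm $O_k(2^{-(j-1)^3+k(j^2+j)})$. So $\eta$ is smooth and small, and (a) holds. On $\Gamma$ we have $\eta=\eta^*:=\sum_jd_j/q_j$.

*Proof of (b).* Since $G\ge0$, it suffices to bound the average of $G(\pi\lambda(1+\eta^*))$ over each $(j-1)$-cell, where $q_{j-1}\le\lambda<q_j$. On such a cell the digits before $d_j$ are constant, and those after $d_{j+1}$ contribute $o(1)$ to $\lambda\eta^*$.

With error $o(1)$, uniformly over the cells, we may replace $d_j$ and $d_{j+1}$ by independent uniform digits. This holds for exponentials $G$ by the choice of the lists, and for all $G$ by approximation.

Then $d_j/q_j+d_{j+1}/q_{j+1}$ is uniformly distributed on one quarter of the grid $q_{j+1}^{-1}\mathbb Z\cap(0,1/q_{j-1}]$. After multiplication by $\pi\lambda$, this grid has mesh $o(1)$ and length at least $\pi$. The average of $G$ over any interval of length at least $\pi$ is at most $2\operatorname{mean}(G)$. This proves (b).

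*Proof of (c).* Take $\lambda=q_{j-1}$. On $\Gamma$ we have $\lambda L\equiv\pi d_j/(2N_j)+o(1)\pmod\pi$. The function $\pi d_j/(2N_j)$ has period $h_j\to0$ and is asymptotically uniform on $[0,\pi/2]$.

*Proof of (d).* We have $\eta^*(b+uh_j)=\eta^*(b)$ whenever both points lie in the same $(j-1)$-cell. This fails on a set of measure $O(|u|2^{-j})$. Also $|\Gamma\setminus(\Gamma-uh_j)|\to0$, by continuity of translation in $L^1$. ∎

We need two elementary facts about oscillation. Write $b_m=(m+\frac12)/\lambda$.

**Lemma 3.** Let $a$ be continuous on a compact interval $I$, and let $\lambda\to\infty$.

1. If $\Phi_\lambda\to\Phi$ in $C^1(I)$ and $\Phi'\notin2\pi\mathbb Z\setminus\{0\}$ almost everywhere, then
$$\frac1\lambda\sum_{b_m\in I}a(b_m)e^{i\lambda\Phi_\lambda(b_m)}=\int_{\{\Phi'=0\}}a\,e^{i\lambda\Phi_\lambda}\,db+o(1).$$
2. Suppose $\psi_\lambda\to\psi$ in $C^2$ near $I$, $\psi''$ has no zeros, and $|v_\lambda|\to\infty$. If $f=a1_I$, or $f=a1_{I\cap\Gamma}e^{il\lambda L}$ with $l\in\mathbb Z$, then $\int fe^{iv_\lambda\psi_\lambda}\,db\to0$.

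*Proof.* (1) Cut $I$ into blocks of $N$ consecutive points $b_m$. For $0\le u\le N$ we have $\lambda\Phi_\lambda(b+u/\lambda)=\lambda\Phi_\lambda(b)+u\Phi'(b)+o(1)$. So the sum differs from the integral over all of $I$ by at most
$$\int_I|a|\,\Big|\frac1N\sum_{u=0}^{N-1}e^{iu\Phi'}-\frac1N\int_0^Ne^{iu\Phi'}du\Big|\,db+o(1).$$
The displayed integral tends to $0$ as $N\to\infty$, by dominated convergence.

The same calculation shows that $\int_Ia\,e^{i\lambda\Phi_\lambda}\to0$ if $a$ vanishes on $\{\Phi'=0\}$. Continuous functions of this kind approximate $a1_{\Phi'\ne0}$ in $L^1$, which proves (1).

(2) We use van der Corput's averaging trick. Given $N$, Lemma 2(d) provides a small $h>0$ with $\|f(\cdot+uh)-f\|_1\le1/N$ for $1\le u\le N$ and all $\lambda$. The integral is then
$$\int f(b)\,\frac1N\sum_{u=1}^Ne^{iv_\lambda\psi_\lambda(b+uh)}\,db+O(1/N).$$
Because $\psi'$ is strictly monotone, the $N$ exponentials are asymptotically orthogonal in $L^2(I)$. So the upper limit of the modulus is $O(N^{-1/2})$. ∎

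### 5.2. The metric

We realize $L$ by Abel inversion. Let $\vartheta(\rho)=1$ for $\rho\ge\frac12$, and $\vartheta(\rho)=1-\exp\big(4-(\frac12-\rho)^{-1}\big)$ for $\rho<\frac12$. For $\frac14<\rho<1$ put
$$\omega(\rho)=\frac1{\sqrt{\vartheta(\rho)}}\Big[\frac1{\sqrt{1-\rho^2}}+\rho^2\int_\rho^1\Big(\frac{\eta'(y)}y\Big)'\frac{dy}{\sqrt{y^2-\rho^2}}\Big].$$
The substitution $y^2=\rho^2+u^2$ shows that the integral is smooth, small, and flat at $\rho=1$. It is analytic for $\rho<\frac12$. Thus $\omega^{-2}$ is smooth on $[\frac14,1]$ and positive inside, with simple zeros at both ends.

Let $\rho(r)$ solve $\rho''=\frac12(\omega^{-2})'(\rho)$ with $\rho(0)=1$ and $\rho'(0)=0$. This function is smooth, even and periodic, with period $2\ell$ say. It decreases from $1$ to $\frac14$ on $[0,\ell]$, and $|dr|=\omega\,|d\rho|$. Define
$$M=(\mathbb R/2\ell\mathbb Z)\times S^2,\qquad g=dr^2+\rho(r)^2g_{S^2}.$$
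The map $x=(r,\nu)\mapsto-x=(-r,-\nu)$ is an isometry without fixed points.

Where they are defined, put
$$k(r,b)=\sqrt{1-b^2/\rho(r)^2},\qquad S(r,b)=\int_0^rk,\qquad t(r,b)=\int_0^r\frac1k .$$
For $\frac14<b<1$, let $r_b\in(0,\ell)$ satisfy $\rho(r_b)=b$, and set
$$T(b)=2t(r_b,b),\qquad L(b)=2S(r_b,b)+\pi b .$$
Then $T=L-bL'$, and
$$L'(b)=\pi-2b\int_b^1\frac{\omega(\rho)\,d\rho}{\rho\sqrt{\rho^2-b^2}}. \tag{7}$$

For $b\ge\frac12$, insert the definition of $\omega$ and use the identities
$$\int_b^1\frac{b\,d\rho}{\rho\sqrt{(1-\rho^2)(\rho^2-b^2)}}=\int_b^y\frac{\rho\,d\rho}{\sqrt{(\rho^2-b^2)(y^2-\rho^2)}}=\frac\pi2 .$$
They give $L'=\pi\eta'$. Since $L(1)=\pi$, this $L$ extends the function of Lemma 2. On $\Gamma$ we have $T=L\in[\pi,2\pi)$.

On $(\frac14,\frac12)$, formula (7) shows that $L'$ is analytic. It also shows that $L'\to-\infty$ as $b\downarrow\frac14$, because $\omega\approx(\rho-\frac14)^{-1/2}$ there.

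### 5.3. Kernel asymptotics

Let $Q$ act as $m+\frac12$ on spherical harmonics of degree $m$. It commutes with $P$.

For a real Schwartz function $\varphi$, write $\tilde\varphi(t)=\int\varphi(s)e^{ist}ds$ and put
$$c_0=\tilde\varphi(0),\qquad c_l(b)=1_\Gamma(b)\,\tilde\varphi(lT(b))\,e^{il(\lambda L(b)-\pi)}\quad(l\ne0),$$
$$F^0_\lambda=\sum_{l\text{ even}}c_l,\qquad F^1_\lambda=\sum_{l\text{ odd}}c_l .$$
Both functions are real and uniformly bounded.

Fix a Schwartz function $\chi>0$ such that $\tilde\chi(0)=1$ and $\tilde\chi$ is supported close to $0$. For $\varphi=\chi$ we have $F^0_\lambda=1$ and $F^1_\lambda=0$. The smoothed local Weyl law [Hö, DG] states that, uniformly in $x$,
$$\chi(P-\lambda)(x,x)=\frac{\lambda^2}{2\pi^2}+O(\lambda). \tag{8}$$

**Proposition 4.** Take any sequence $\lambda\to\infty$ and points $x,y\in M$ depending on $\lambda$. After passing to a subsequence, there are $\iota\in\{0,1\}$ and a function $\Psi$ with $\|\Psi\|_{L^{3/2}(0,1)}\le C$ for which the following holds.

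Let $w$ be real, bounded and continuous. Let $\varphi\in C_c^\infty$ be real, or let $\varphi=\chi$. Then the kernel $K$ of $w(Q/\lambda)\varphi(P-\lambda)$ satisfies
$$\frac{K(x,y)}{\lambda^2}=\int_0^1wF_\lambda^\iota\Psi\,db+o(1),\qquad\frac{K(x,-y)}{\lambda^2}=\int_0^1wF_\lambda^{1-\iota}\Psi\,db+o(1).$$
If $x=y$, then $\iota=0$ and $\Psi=1_{b<\rho}\,b/(2\pi^2\rho^2k)$, evaluated at the limit of $x$.

*Proof.* Write $x=(r,\nu)$ and $y=(r',\nu')$ with $r,r'\in[-\ell,\ell]$. Pass to a subsequence along which the points converge, and along which the rescaled angles and distances below converge in $[-\infty,\infty]$.

Fix a small $\gamma>0$, and let $\rho_*$ be the smaller of the limits of $\rho(r)$ and $\rho(r')$. In Steps 1 and 2 we take $\varphi\in C_c^\infty$ and keep only the degrees $m$ with
$$b=b_m\in B:=[\gamma,\tfrac14-\gamma]\cup[\tfrac14+\gamma,\rho_*-\gamma].$$

*Step 1: separation of variables.* The eigenfunctions of degree $m$ are $\rho^{-1}v(r)Y_m(\nu)$, where $v$ is an eigenfunction of
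$$-\partial_r^2+(m+\tfrac12)^2\rho^{-2}+W,\qquad W=\frac{\rho''}\rho-\frac1{4\rho^2}.$$
This is a one-dimensional semiclassical problem, with parameter $(m+\frac12)^{-1}$ and the fixed even single-well potential $\rho^{-2}$.

Write its eigenvalues as $(\lambda+s_j)^2$. We use the classical WKB and Bohr–Sommerfeld formulas ([Ol, Chapters 6 and 13]; see also [Ya]). They hold with errors $o(1)$, uniformly for $b\in B$, bounded $s_j$, and points where $\rho\ge b+\gamma/2$.

- For $b>\frac14$ there are two simple turning points. There is one eigenfunction for each $j$, with
$$\lambda(L-\pi b)+s_jT=\pi(j+\tfrac12),\qquad v_j=\sqrt{\frac2{Tk}}\,\cos\Big(\lambda S+s_jt-\frac{j\pi}2\Big).$$
- For $b<\frac14$ there is no turning point. There is one even and one odd eigenfunction for each $j$, with
$$\lambda S(2\ell)+s_jt(2\ell)=2\pi j,\qquad v_j=\sqrt{\frac2{t(2\ell)k}}\,\begin{Bmatrix}\cos\\ \sin\end{Bmatrix}(\lambda S+s_jt).$$

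Expand $v_j(r)v_j(r')$ by the product-to-sum formula, and apply Poisson summation in $j$ to $\sum_j\varphi(s_j)v_j(r)v_j(r')$. For $b>\frac14$, the difference of the two phases gives the even indices $l$ below. Their sum carries a factor $(-1)^j$ and gives the odd ones.

The projection onto degree $m$ on $S^2$ has kernel $\frac{\lambda b}{2\pi}P_m(\nu\cdot\nu')$, where $P_m$ is the Legendre polynomial and $P_m(-u)=(-1)^mP_m(u)$. So, up to $o(1)$, the retained part of $\lambda^{-2}K(x,y)$ is
$$\operatorname{Re}\sum_{l\in\mathbb Z}\frac1\lambda\sum_{b_m\in B}\frac{w(b)\,b\,P_m(\cos\alpha_l)\,\tilde\varphi\big(t(r)-t(r_l)+[lT]\big)}{2\pi^2\rho(r)\rho(r')\sqrt{k(r)k(r')}}\;e^{i\lambda(S(r)-S(r_l))}\big[e^{il(\lambda L-\pi)}\big]. \tag{9}$$
The notation is as follows.

- For $b>\frac14$, put $(r_l,\nu_l)=(-1)^l(r',\nu')$ and keep the expressions in square brackets.
- For $b<\frac14$, put $(r_l,\nu_l)=(r'+2l\ell,\nu')$ and omit them.
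- In both cases $\alpha_l$ is the angle between $\nu$ and $\nu_l$.

The sum over $l$ converges uniformly, so we may treat one $l$ and one component of $B$ at a time.

*Step 2: the surviving terms.* We use Bernstein's inequality $|P_m(\cos\alpha)|\le(m\sin\alpha)^{-1/2}$, and the Mehler–Heine limit $P_m(\cos(u/m))\to J_0(u)$, which is locally uniform in $u$ [Sz, Theorems 7.3.3 and 8.1.1].

If $\lambda\sin\alpha_l\to\infty$, the term is $o(1)$. Otherwise $\lambda\sin\alpha_l\to A<\infty$, and
$$P_m(\cos\alpha_l)=(\pm1)^mJ_0(Ab)+o(1).$$
The minus sign occurs when $\alpha_l\to\pi$. We can now apply Lemma 3(1), with limiting phase
$$\Phi=\psi+[lL]+(0\text{ or }\pi b),\qquad\psi(b)=\lim\big(S(r,b)-S(r_l,b)\big).$$

Suppose first that $\lim r\ne\lim r_l$. Then $\psi$ is analytic, and $\psi''$ has no zeros because $\partial_b^2k<0$. We claim that every level set of $\Phi'$ is countable.

- On $\Gamma$, and also whenever $lL$ is absent or $l=0$, $\Phi'$ is a constant plus the strictly monotone function $\psi'$.
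- On a gap, $\Phi'$ is analytic. It is nonconstant because $\Phi''=\psi''\ne0$ at the left endpoint.
- On $(\frac14,\min(\frac12,\rho_*))$ with $l\ne0$, $\Phi'$ is analytic and unbounded near $\frac14$.

So the term is $o(1)$.

Suppose next that $\lim r=\lim r_l$, so that $\psi=0$. The function $L'$ vanishes on $\Gamma$ and has countable level sets elsewhere. With the minus sign, Lemma 3(1) again gives $o(1)$. With the plus sign it gives
$$\operatorname{Re}\int\frac{w\,b\,J_0(Ab)}{2\pi^2\rho^2k}\;c_l\;e^{iv\psi_\lambda}\,db+o(1),$$
where $c_l$ is replaced by $c_0$ if $b<\frac14$, and
$$v=\lambda(r-r_l),\qquad\psi_\lambda=\frac{S(r)-S(r_l)}{r-r_l}\longrightarrow k(\lim r,\cdot).$$
If $|v|\to\infty$, this is $o(1)$ by Lemma 3(2).

A term therefore survives only if $(r_l,\nu_l)$ is within $O(1/\lambda)$ of $(r,\nu)$. There are three mutually exclusive cases.

- If $\lambda\,d(x,y)$ is bounded, the surviving coefficients sum to $F^0_\lambda$. Put $\iota=0$.
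- If $\lambda\,d(x,-y)$ is bounded, they sum to $F^1_\lambda$. Put $\iota=1$.
- Otherwise no term survives. Put $\Psi=0$.

In the first two cases, with $V=\lim v$, put
$$\Psi(b)=1_{b<\rho}\,\frac{b}{2\pi^2\rho^2k}\,J_0(Ab)\cos(Vk).$$
This function is $O((\rho-b)^{-1/2})$, hence bounded in $L^{3/2}$. Replacing $y$ by $-y$ exchanges the first two cases and leaves $\Psi$ unchanged.

This proves the proposition for the retained degrees, with the integrals taken over $B$. The result extends to $\varphi=\chi$ by density. Indeed, both sides are bounded uniformly in $\lambda$ by a Schwartz seminorm of $\varphi$; for the left side this follows from (S) with $q=\infty$.

*Step 3: the omitted degrees.* Apply Step 2 to the pair $(x,x)$, with $w=1$ and $\varphi=\chi$. Since $\int_0^\rho b\,db/(\rho^2k)=1$, the retained degrees account for all of (8) except $(O(\sqrt\gamma)+o(1))\lambda^2$. The same holds for $(y,y)$.

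Every degree omitted for $(x,\pm y)$ is omitted for one of these two pairs, and $|w\varphi|\lesssim\chi$. By Cauchy–Schwarz, the omitted degrees contribute $O(\gamma^{1/4})+o(1)$ to $\lambda^{-2}K(x,\pm y)$. Let $\gamma\to0$. ∎

### 5.4. The projection bound holds

We claim that there is a constant $C_0$, independent of $\delta\in(0,1]$, such that
$$\limsup_{\lambda\to\infty}\lambda^{-1}\|\Pi(\lambda,\delta)\|\le C_0\delta. \tag{10}$$
Choose $\varphi\in C_c^\infty$ with $1_{[-\delta,\delta]}\le\varphi\le1_{[-2\delta,2\delta]}$. By domination it suffices to bound $U=\varphi(P-\lambda)$. Take a sequence realizing the upper limit of $\lambda^{-1}\|U\|$, along which $F^0_\lambda$ and $F^1_\lambda$ have weak-* limits $F^0$ and $F^1$.

On $\Gamma$ we have $F^0_\lambda\pm F^1_\lambda=G_b^\pm(\lambda L(b))$, where
$$G_b^\pm(\theta)=\sum_l(\mp1)^l\,\tilde\varphi(lT(b))\,e^{il\theta}.$$
By Poisson summation, $G_b^\pm$ is a periodization of a rescaled copy of $\varphi$, so it is nonnegative. Its mean is $\tilde\varphi(0)\le4\delta$, and it is jointly continuous in $(b,\theta)$.

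Applying Lemma 2(b) on short intervals gives $0\le F^0\pm F^1\le32\delta$ on $\Gamma$. Off $\Gamma$ we have $F^0=\tilde\varphi(0)$ and $F^1=0$. Thus $|F^0|,|F^1|\le32\delta$.

Given $\gamma>0$, choose continuous $w_0,w_1$ with $|w_\iota|\le32\delta$ and $\|F^\iota-w_\iota\|_{L^3(0,1)}\le\gamma$. Let $\mathcal Af(x)=f(-x)$, and set
$$U'=\big(w_0(Q/\lambda)+w_1(Q/\lambda)\mathcal A\big)\chi(P-\lambda).$$
Domination in a joint eigenbasis of $P$, $Q$ and $\mathcal A$, together with (S), gives
$$\|U'\|\le C_0\delta\lambda,\qquad\|U-U'\|_{4/3\to4}\lesssim\lambda^{1/2}.$$

Apply Proposition 4 at points where the kernel of $U-U'$ is largest in modulus. Every subsequence has a further subsequence along which that value is
$$\lambda^2\int(F^\iota-w_\iota)\Psi\,db+o(\lambda^2).$$
Hence $\|U-U'\|_{1\to\infty}\le(C\gamma+o(1))\lambda^2$. Interpolation gives $\|U-U'\|\lesssim(\gamma+o(1))^{1/3}\lambda$. Letting $\gamma\to0$ proves (10).

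By (10) and (S), we can choose $\Lambda_0=1$ and $\Lambda_{i+1}\ge2\Lambda_i$ such that
$$\|\Pi(\lambda,2^{-i})\|\le C2^{-i}\lambda\qquad\text{for }\lambda\ge\Lambda_i.$$
Set $\varepsilon(\Lambda_i)=2^{-i}$, and let $\log\varepsilon$ be linear in $\log\lambda$ between these points. Then $\varepsilon$ is admissible, and (P) holds.

### 5.5. The resolvent bound fails

Fix a point $x$ with $r=0$, and let $\lambda\to\infty$ along the sequence of Lemma 2(c). For $\varphi\in C_c^\infty$, Poisson summation and Lemma 2(c) give, weak-* on $\Gamma$,
$$F^0_\lambda=\frac\pi T\sum_{j\in\mathbb Z}\varphi\Big(\frac{\pi j-\lambda L}T\Big)\ \longrightarrow\ \int\varphi(s)\big(1-\operatorname{sgn}\sin(2Ts)\big)\,ds .$$

By Proposition 4, the positive measures $\lambda^{-2}\sum_je_j(x)^2\,\delta_{\lambda_j-\lambda}$ therefore converge vaguely to the measure with bounded density
$$\frac1{2\pi^2}-\int_\Gamma\operatorname{sgn}\sin(2T(b)s)\,\Psi(b)\,db .$$
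Since $T<2\pi$ on $\Gamma$, for $|s|\le\frac14$ this density equals
$$\frac1{2\pi^2}-\kappa\operatorname{sgn}s,\qquad\kappa=\int_\Gamma\Psi\,db>0.$$

The limit measure has no atoms, so for each fixed $\delta$,
$$\lambda^{-2}\langle H(\delta,1)f_x,f_x\rangle\ \longrightarrow\ -2e^{-2}\kappa\log(1/\delta)+O(1),$$
where the $O(1)$ is independent of $\delta$. By (6),
$$\liminf\lambda^{-1}\|H(\delta,1)\|\ge c\log(1/\delta)-C .$$
Since (P) holds and $\varepsilon(\lambda)\le\delta$ for large $\lambda$, formula (5) gives the asserted lower bound for $\|R(\lambda+i\delta)\|$. As $\delta$ is arbitrary, (R) fails. ∎
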